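\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cinf}{{C^\infty(\M)}}
\newcommand{\ds}{{\slashed\partial}}
\newcommand{\ii}{{\rm i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
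\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the classification of minimal twists of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal twists of an arbitrary, possibly real, spectral triple by a finite dimensional $C^*$-algebra, the automorphism being the identity on the initial algebra. Up to a conformal rescaling and a twisted fluctuation, they are direct sums of twists by grading and of twists of one further kind. On manifolds we prove unicity in every dimension and for every twisting algebra. As an application, we show that a minimal twist of the Standard Model can satisfy the twisted first-order condition and still generate a scalar field in the Majorana sector. For invertible neutrino Yukawa couplings, this is possible exactly when the Majorana mass matrix has rank at least two.
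\end{abstract}

\tableofcontents
\parskip=1ex

\section{Introduction}

We determine the ways in which a spectral triple $(\A,\HH,D)$ can be twisted without changing $\HH$ or $D$. In a twisted spectral triple, as introduced by Connes and Moscovici \cite{CM}, the operators required to be bounded are
\begin{equation}
[D,a]_\rho:=Da-\rho(a)D ,
\end{equation}
with $\rho$ an automorphism of the algebra. Motivated by the model of \cite{DM}, Landi and Martinetti \cite{LM} called \emph{minimal twist} of $(\A,\HH,D)$ a twisted spectral triple $(\A\otimes\B,\HH,D;\rho)$ extending it. They proved that a grading gives a minimal twist by $\B=\C^2$, compatible with the real structure. They also proved a converse for the canonical triple of an even dimensional spin manifold, with $\B$ a finite dimensional $C^*$-algebra, and began the study of almost commutative geometries.

Filaci and Martinetti \cite{FM1} then considered $\B=\C^2$ represented through a \emph{twisting operator} which need not be a grading, and found the equations that the real structure imposes on it. They left open the odd dimensional case, and the solution of these equations for the Standard Model. For the latter one would like to generate the extra scalar field of \cite{CC} from the Majorana mass of the neutrinos. The twist by grading fails to do so, while the twist of \cite{FMP} succeeds but violates the twisted first-order condition. It was suggested in \cite[\S4.3]{FM2} that the two requirements exclude each other, and the question is recorded as open in \cite[\S2.3]{M}.

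After some preliminaries in Sect.~\ref{sec:prelim}, we prove in Sect.~\ref{sec:general} a converse to the twist by grading for arbitrary spectral triples. Our main result, Theorem~\ref{thm:main}, says that the minimal twists by a finite dimensional $C^*$-algebra which fix $\A$ are exactly those with
\begin{equation}
D=k\,(D_0+\theta)\,k,\qquad \rho=\Ad(k^2)\circ\sigma .
\end{equation}
Here $k$ is a conformal factor, $\theta$ is bounded, and $(D_0,\sigma)$ is a direct sum of twists by grading and of \emph{twists by signature} (Definition~\ref{def:sign}). The theorem has a real version, and Proposition~\ref{prop:infinite} extends it to any $C^*$-algebra $\B$ preserved by $\rho$. In Sect.~\ref{sec:unicity} we show that an operator of Dirac type has a largest twist, which contains all the minimal ones whatever $\B$ may be (Theorem~\ref{thm:dirac}). This settles the odd dimensional case, and corrects the list of twisting algebras for almost commutative geometries given in \cite{LM}. Finally, Sect.~\ref{sec:app} is about the Standard Model. We solve the equations of \cite{FM1} for generic Yukawa couplings (Proposition~\ref{prop:list}) and answer the question on the scalar field (Theorem~\ref{thm:scalar}): the two requirements are incompatible for one generation of fermions, but compatible for two or more.

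\section{Real twists, fluctuations and rescalings}\label{sec:prelim}

We first fix the conventions, then describe the rescaling of the Dirac operator that enters the classification.

\subsection{Twisting and fluctuating}

Algebras are unital and involutive. They are complex, except that real algebras are allowed in Theorem~\ref{thm:dirac} and used in Sect.~\ref{sec:app}. Tensor products of algebras are algebraic. A \emph{symmetry} is a self-adjoint unitary.

A twisted spectral triple $(\gA,\HH,D;\rho)$ consists of a self-adjoint operator $D$ with compact resolvent, an algebra $\gA$ faithfully and unitally represented on $\HH$ by bounded operators preserving the domain of $D$, and an automorphism $\rho$ such that every $[D,a]_\rho$ is bounded. The automorphism is \emph{regular}, meaning that $\rho(a^*)=\rho^{-1}(a)^*$. Ordinary spectral triples correspond to $\rho=\id$.

Given an antiunitary $J$ we write $\wh X:=JXJ^{-1}$. Following \cite[Def.~2.1]{LM}, the triple is \emph{real} when $J^2=\epsilon$ and $JD=\epsilon'DJ$ for some signs $\epsilon,\epsilon'$, and the zero-order and twisted first-order conditions hold:
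\begin{equation}\label{eq:orders}
[a,\wh b\,]=0,\qquad [D,a]_\rho\,\wh b=\wh{\rho(b)}\,[D,a]_\rho\qquad\forall a,b\in\gA .
\end{equation}
A twisted $1$-form is a finite sum $\omega=\sum_i a_i[D,b_i]_\rho$. These form a bimodule over $\gA$, by the rule $[D,ab]_\rho=[D,a]_\rho b+\rho(a)[D,b]_\rho$. In the real case \eqref{eq:orders} gives
\begin{equation}\label{eq:forms}
\omega\,\wh b=\wh{\rho(b)}\,\omega,\qquad\text{equivalently}\qquad \wh\omega\, b=\rho(b)\,\wh\omega\qquad\forall b\in\gA .
\end{equation}
A \emph{twisted fluctuation} of $D$ is a self-adjoint operator $D+\omega$, or $D+\omega+\epsilon'\wh\omega$ in the real case. The next lemma is a slight extension of \cite[Prop.~2.6]{LM}.

\begin{lemma}\label{lem:pert}
Let $(\gA,\HH,D;\rho)$ be real, and let $\theta$ be a bounded self-adjoint operator satisfying \eqref{eq:forms}. Then $(\gA,\HH,D+\theta+\epsilon'\wh\theta;\rho)$ is real, with the same $J$ and the same signs.
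\end{lemma}
\begin{proof}
Conjugation by $J$ multiplies $\theta+\epsilon'\wh\theta$ by $\epsilon'$. The new twisted commutator with $a$ is $[D,a]_\rho+\theta a-\rho(a)\theta$, and each of these three terms satisfies \eqref{eq:forms}.
\end{proof}

\subsection{Conformal rescaling}

For $\sigma=\id$, the rescaling below is that of \cite{CM}, and its real form is found in \cite{BDS}.

\begin{lemma}\label{lem:conf}
Let $\sigma$ be a $*$-automorphism of $\gA$ with $\sigma^2=\id$. Let $k=\sigma(k)$ be positive and invertible in $\gA$, and put $\rho=\Ad(k^2)\circ\sigma$.
\begin{itemize}
\item[(i)] $(\gA,\HH,D';\sigma)$ is a twisted spectral triple if and only if $(\gA,\HH,kD'k;\rho)$ is one.
\item[(ii)] Let $J$ satisfy $J^2=\epsilon$ and the zero-order condition, and put $K=k\wh k$. Then $(\gA,\HH,D';\sigma)$ is a real twisted spectral triple if and only if $(\gA,\HH,KD'K;\rho)$ is one.
\end{itemize}
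\end{lemma}
\begin{proof}
The automorphism $\rho$ is regular since $\rho^{-1}=\Ad(k^{-2})\circ\sigma$. Put $K=k$ in case (i), and $D=KD'K$ in both cases. In either direction $K^{\pm1}$ preserves the domain of the given operator. So $D$ and $D'$ are self-adjoint on the same domain, whose inclusion in $\HH$ is compact. From $\rho(k^{-1}ak)=k\sigma(a)k^{-1}$ one gets
\begin{equation}
[D',a]_\sigma=K^{-1}[D,k^{-1}ak]_\rho\,K^{-1},
\end{equation}
so the two boundedness conditions agree. In case (ii), $K$ commutes with $J$. Moreover, for bounded $\xi$ and $b'=k^{-1}bk$,
\begin{equation}
K^{-1}\xi K^{-1}\,\wh b-\wh{\sigma(b)}\,K^{-1}\xi K^{-1}
=K^{-1}\big(\xi\,\wh{b'}-\wh{\rho(b')}\,\xi\big)K^{-1}.
\end{equation}
Hence the two first-order conditions agree as well.
\end{proof}

\section{Minimal twisting for arbitrary spectral triples}\label{sec:general}

In this section we describe two elementary twists and show that all the others are built from them.

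A minimal twist of $(\A,\HH,D)$ by $\B$ is a twisted spectral triple $(\A\otimes\B,\HH,D;\rho)$ in which $a\otimes1$ acts as $a$ \cite[Def.~3.2]{LM}. We write $\gA=\A\otimes\B$ and view $\A$ and $\B$ as subalgebras. We denote by $Z$ the center of $\A$, and by $X$ the spectrum of its norm closure. As is customary, the algebras $\IM_n(Z)$ are assumed to be stable under holomorphic functional calculus. This holds for instance when $Z=\C$ or $Z=\cinf$.

We say that the twist \emph{fixes} $\A$ if $\rho(a)=a$ for all $a\in\A$. In any minimal twist $(a-\rho(a))D$ is bounded, so $a-\rho(a)$ is compact \cite[Lemma~3.4]{LM}. Thus \emph{every minimal twist fixes $\A$ when $\gA$ contains no non-zero compact operator}. Some condition of this kind is needed: if $\HH$ is finite dimensional, any regular automorphism is a twist for any $D$.

\subsection{Twist by grading and twist by signature}

The first construction is that of \cite[Prop.~3.7]{LM}, with a multiplicity.

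\begin{df}\label{def:grad}
Let $(\A,\HH_1,D_1)$ be a spectral triple with a grading $\Gamma$, such that $\A$ acts faithfully on both eigenspaces of $\Gamma$. Its twist by grading with multiplicity $n$ is
\begin{equation}
\big(\IM_n(\A)\otimes\C^2,\ \HH_1\otimes\C^n,\ D_1\otimes1;\ \sigma\big),\qquad\sigma(a,a')=(a',a),
\end{equation}
where $(1,-1)$ acts as $\Gamma\otimes1$.
\end{df}

The simplest instance of the second construction needs no grading. For any spectral triple $(\A,\HH_1,D_1)$ and any symmetry $\eta\in\IM_n(\C)$, one has the twisted spectral triple
\begin{equation}\label{eq:constsign}
\big(\IM_n(\A),\ \HH_1\otimes\C^n,\ D_1\otimes\eta;\ \Ad\eta\big).
\end{equation}
In general $\eta$ may vary over $X$. Since $\Ad\eta$ determines it only up to a sign, it may be defined only on a double cover. This leads to the following data:
\begin{itemize}
\item an algebra $\wt\A$ with an involutive $*$-automorphism $\tau$, whose fixed point algebra is $\A$;
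\item a symmetry $\eta\in\IM_n(\wt\A)$ with central entries, such that $\tau(\eta)=-\eta$;
\item an ordinary spectral triple $(\wt\A,\wt\HH,\wt D)$, with a symmetry $U$ that implements $\tau$ and anticommutes with $\wt D$.
\end{itemize}
The identity $\sum_j\eta_{1j}\eta_{1j}^*=1$ shows that $\tau$ fixes no character of the center of $\wt\A$. In this sense $\wt\A$ is a double cover of $\A$.

\begin{df}\label{def:sign}
The twist by signature defined by these data is $(\IM_n(\A),\HH,D_0;\sigma)$, where
\begin{equation}\label{eq:sign}
\HH=\ker(U-1)\otimes\C^n,\qquad D_0=\tfrac12\{\eta,\wt D\otimes1\}\big|_{\HH},\qquad\sigma=\Ad\eta .
\end{equation}
\end{df}

\begin{lemma}
This is a twisted spectral triple, and $\sigma$ fixes $\A$.
\end{lemma}
\begin{proof}
The map $\Ad\eta$ commutes with $\tau$, so it preserves $\IM_n(\A)$. It fixes $\A$ because the entries of $\eta$ are central. The representation is faithful, since any $\psi\in\ker(U+1)$ equals $\sum_j\eta_{1j}(\eta_{1j}^*\psi)$ with $\eta_{1j}^*\psi\in\ker(U-1)$.

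Write $\wt D$ for $\wt D\otimes 1$. The operator $F=\frac12(\wt D+\eta\wt D\eta)$ is a bounded self-adjoint perturbation of $\wt D$ commuting with $\eta$. So $\eta F=\frac12\{\eta,\wt D\}$ is self-adjoint with compact resolvent, and it commutes with $U$. Finally $\eta Fa-\sigma(a)\eta F=\eta[F,a]$ is bounded.
\end{proof}

\begin{rem}
One recovers \eqref{eq:constsign} from the trivial cover $\A\oplus\A$, with $\wt D=D_1\oplus(-D_1)$, the symmetry $(\eta,-\eta)$, and $U$ the exchange of the summands. Non-trivial covers do occur. Take the canonical triple of $\R^2/(2\pi\mathbb Z)^2$ with the trivial spin structure. Let $\tau$ be the translation $x\mapsto x+\pi$ of the first coordinate, $U$ the product of this translation with the chirality, and
$\eta=\left(\begin{smallmatrix}\cos x&\sin x\\ \sin x&-\cos x\end{smallmatrix}\right)$.
No self-adjoint invertible element of $\IM_2(\A)$ implements $\Ad\eta$. Indeed it would be $f\eta$, with $f$ a real, nowhere vanishing function such that $\tau(f)=-f$.
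\end{rem}

\begin{df}
A minimal twist $(\A\otimes\B,\HH,D_0;\sigma)$ is \emph{standard} if it is isomorphic to a finite direct sum of twists by grading and twists by signature over algebras $p_j\A$. Here the $p_j$ are projections in $Z$, not necessarily distinct, and $a\in\A$ acts in the $j$-th summand as $p_ja$.
\end{df}

\subsection{Removing the conformal factor}

Automorphisms of $C^*$-algebras have a polar decomposition \cite{Ok}, whose von Neumann version was applied to twisted spectral triples in \cite{M}. We need a form of it that stays inside $\gA$ and takes regularity into account.

\begin{lemma}\label{lem:polar}
Let $\B$ be a finite dimensional $C^*$-algebra, and $\rho$ a regular automorphism of $\gA$ fixing $\A$. Then $\rho=\Ad(k^2)\circ\sigma$, where $\sigma$ is an involutive $*$-automorphism fixing $\A$, and $k=\sigma(k)$ is positive and invertible in $Z\otimes\B$, with determinant one in each simple summand of $\B$.
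\end{lemma}
\begin{proof}
The commutant of $\A$ in $\gA$ is $Z\otimes\B$. So $\rho$ restricts to a $Z$-linear automorphism of this algebra, which gives a regular automorphism $\rho_x$ of $\B$ at each $x\in X$. Let $\tr$ be the trace of the left regular representation of $\B$. It is invariant under all automorphisms, hence
\begin{equation}
\tr\big(\rho_x(b)^*b'\big)=\tr\big(\rho_x^{-1}(b^*)\,b'\big)=\tr\big(b^*\rho_x(b')\big).
\end{equation}
In a basis of $\B$ orthonormal for $\tr(b^*b')$, the restriction of $\rho$ is therefore an invertible \emph{self-adjoint} matrix with entries in $Z$. By holomorphic functional calculus, $\sigma:=\operatorname{sign}\rho$ and $\Delta:=\log|\rho|$ are commuting $Z$-linear maps of $Z\otimes\B$, with $\rho=e^\Delta\sigma$. The eigenspaces of $\rho_x$ satisfy
\begin{equation}
\B_\lambda\B_\mu\subset\B_{\lambda\mu},\qquad \B_\lambda^*=\B_{1/\lambda}.
\end{equation}
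So $\sigma$ is an involutive $*$-automorphism, and $\Delta$ is a derivation with $\Delta(b^*)=-\Delta(b)^*$.

Let $y=\int\Delta(u)u^*\,du\in Z\otimes\B$, for the normalized Haar measure of the unitary group of $\B$. The substitution $u\mapsto vu$ gives $y=\Delta(v)v^*+vyv^*$ for any unitary $v\in\B$, that is $\Delta=[y,\cdot\,]$. Subtracting a central element, we make $y$ traceless in each simple summand. It is then the only such element implementing $\Delta$. Since $y^*$ and $\sigma(y)$ have the same properties, $y=y^*=\sigma(y)$. Put $k=e^{y/2}$, and extend $\sigma$ to $\gA$ as $\Ad(k^{-2})\circ\rho$. This extension fixes $\A$, so it is involutive and $*$-preserving on generators.
\end{proof}

\subsection{The normal form}

Let $\B$ and $\sigma$ be as in Lemma~\ref{lem:polar}. We first cut $\gA$ into blocks. If $e_1,\dots,e_r$ are the minimal central projections of $\B$, then $\sigma(e_i)=\sum_l q_{il}e_l$ for some projections $q_{il}\in Z$. Let $p$ be a minimal projection of the finite dimensional unital algebra generated by the $q_{il}$. The $r$ projections $\sigma(pe_i)$ are non-zero, mutually orthogonal, and each is a sum of some of the $pe_l$. Hence $\sigma$ permutes $pe_1,\dots,pe_r$. Collecting the orbits for all $p$ gives a $\sigma$-invariant decomposition $\gA=\bigoplus_j\gA_j$, with blocks of two types.
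\begin{itemize}
\item[(G)] The orbit is $\{pe,pe'\}$ with $e\neq e'$. Write $pe\gA=\IM_n(p\A)$. The map $(a,a')\mapsto a+\sigma(a')$ identifies $\IM_n(p\A)\otimes\C^2$ with $\gA_j$, and the flip with $\sigma$. We put $\cC_j=\IM_n(\C)\otimes\C^2$.
\item[(S)] The orbit is $\{pe\}$, so that $\gA_j=\IM_n(p\A)$. We put $\cC_j=\IM_n(\C)$.
\end{itemize}
Let $\cC=\bigoplus_j\cC_j\subset\gA$. Note that $\sigma$ need not preserve $\cC_j$ in case (S). For an operator $Q$ with $\gA$-invariant domain, define the average over the unitary group of $\cC$,
\begin{equation}\label{eq:average}
\IE(Q):=\frac12\int\big(\sigma(u)\,Q\,u^*+u\,Q\,\sigma(u)^*\big)\,du .
\end{equation}
If $Qa=\sigma(a)Q$ for all $a\in\gA$, then $\IE(Q)=Q$.

\begin{prop}\label{prop:average}
Let $(\gA,\HH,D;\sigma)$ be a twisted spectral triple, with $\sigma$ as above. Then $\IE(D)-D$ is a self-adjoint twisted $1$-form, and $(\gA,\HH,\IE(D);\sigma)$ is standard.
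\end{prop}
\begin{proof}
The difference $\IE(D)-D$ is symmetric, and equals
\begin{equation}
\frac12\int\big(\sigma(u)[D,u^*]_\sigma+u[D,\sigma(u^*)]_\sigma\big)\,du .
\end{equation}
The integrand lies in a finite dimensional space of twisted $1$-forms, which proves the first claim.

Let $z_j$ be the unit of $\gA_j$. Replacing $u$ by $(1-2z_j)u$ in \eqref{eq:average} shows that $\IE(D)$ commutes with $z_j$. Its $j$-th block is the average of $z_jDz_j$ over the unitaries of $\cC_j$. The operator $z_jDz_j$ is self-adjoint with compact resolvent on $z_j\HH$, because $[D,z_j]$ is bounded. So we may assume there is a single block, and we write $\A,Z$ for $p\A,pZ$.

In case (G), $\sigma$ preserves $\cC$ and the Haar measure. The two terms of \eqref{eq:average} then have the same integral, and $\IE(D)c=\sigma(c)\IE(D)$ for all $c\in\cC$. The diagonal copy of $\IM_n(\C)$ commutes with $\IE(D)$, with $\A$ and with $(1,-1)$. Hence $\HH=\HH_1\otimes\C^n$, with $\A$ acting on $\HH_1$, with $\IE(D)=D_1\otimes1$ and $(1,-1)=\Gamma\otimes1$. The symmetry $\Gamma$ commutes with $\A$ and anticommutes with $D_1$. This is Definition~\ref{def:grad}.

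In case (S) we have to construct the cover. At each point $x$ one has $\sigma_x=\Ad\eta_x$ for a symmetry $\eta_x\in\IM_n(\C)$, unique up to a sign. Let
\begin{equation}
L:=\{\ell\in\IM_n(Z)\ :\ \ell(x)\in\C\,\eta_x\ \text{ for all }x\}.
\end{equation}
Then $L^*=L$, and for $\ell,\ell'\in L$ and $a\in\gA$ one has
\begin{equation}\label{eq:L}
\ell\ell'=\ell'\ell\in Z,\qquad\sigma(\ell)=\ell,\qquad \ell a=\sigma(a)\ell .
\end{equation}
These are checked pointwise, the last one being obvious for $a\in\A$. With $e_{ij}$ the matrix units, put $\ell_j=\sum_m\sigma(e_{m1})e_{jm}$. Its value at $x$ is $(\eta_x)_{1j}\,\eta_x$. So $\ell_j\in L$ and $\sum_j\ell_j\ell_j^*=1$. On $\HH\oplus\HH$ consider
\begin{equation}
\begin{gathered}
\iota(a)=\begin{pmatrix}a&0\\0&\sigma(a)\end{pmatrix},\qquad
\lambda(\ell)=\begin{pmatrix}0&\ell\\\ell&0\end{pmatrix},\qquad
D^\sharp=\begin{pmatrix}0&D\\D&0\end{pmatrix},\\
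U=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{gathered}
\end{equation}
By \eqref{eq:L}, the operators $\lambda(\ell)$ commute with each other and with $\iota(\gA)$. The span $\wt\A$ of $\iota(\A)$ and $\iota(\A)\lambda(L)$ is thus a $*$-algebra in which $\lambda(L)$ is central. The automorphism $\tau=\Ad U$ of $\wt\A$ has fixed point algebra $\iota(\A)\simeq\A$. The \emph{ordinary} commutators of $D^\sharp$ with $\iota(a)$ and $\lambda(\ell)$ are bounded, their non-zero entries being $[D,a]_\sigma$, $[D,\sigma(a)]_\sigma$ and $[D,\ell]_\sigma$.

Use $\iota(\IM_n(\C))$ to write $\HH\oplus\HH=\wt\HH\otimes\C^n$. Both $\wt\A$ and $U$ act on the first factor only, and so does
\begin{equation}\label{eq:Dtilde}
\wt D\otimes1:=\int\iota(u)D^\sharp\iota(u)^*\,du=\int\begin{pmatrix}0&uD\sigma(u)^*\\ \sigma(u)Du^*&0\end{pmatrix}du .
\end{equation}
This is a bounded self-adjoint perturbation of $D^\sharp$. So $(\wt\A,\wt\HH,\wt D)$ is a spectral triple, and $\wt D$ anticommutes with $U$. The formula $\eta=\sum_j\lambda(\ell_j)\,\iota(\ell_j^*)$ shows that $\eta$ belongs to $\IM_n(\wt\A)$ and has central entries. Clearly $\tau(\eta)=-\eta$ and $\eta\,\iota(a)\,\eta=\iota(\sigma(a))$. Finally, by \eqref{eq:Dtilde},
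\begin{equation}
\tfrac12\{\eta,\wt D\otimes1\}=\IE(D)\oplus\IE(D).
\end{equation}
Restricting to the $+1$ eigenspace $\HH\oplus0$ of $U$ gives \eqref{eq:sign}.
\end{proof}

We can now state the classification. The splitting $\theta+\epsilon'\wh\theta$ in its real part is an analogue of the one known for finite spectral triples \cite{Kr,PS}.

\begin{thm}\label{thm:main}
Let $\B$ be a finite dimensional $C^*$-algebra, and let $\gA=\A\otimes\B$ act faithfully on $\HH$.
\begin{itemize}
\item[(i)] $(\gA,\HH,D;\rho)$ is a minimal twist fixing $\A$ if and only if
\begin{equation}\label{eq:normal}
D=k\,(D_0+\theta)\,k,\qquad\rho=\Ad(k^2)\circ\sigma,
\end{equation}
where $(\gA,\HH,D_0;\sigma)$ is standard, $k=\sigma(k)$ is positive and invertible in $Z\otimes\B$, and $\theta$ is bounded and self-adjoint.
\item[(ii)] It is a real minimal twist fixing $\A$, with real structure $J$, if and only if
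\begin{equation}\label{eq:normalreal}
D=k\wh k\,\big(D_0+\theta+\epsilon'\wh\theta\,\big)\,k\wh k,\qquad\rho=\Ad(k^2)\circ\sigma,
\end{equation}
for data as in (i) such that $(\gA,\HH,D_0;\sigma)$ is real for $J$, and $\theta\,\wh b=\wh{\sigma(b)}\,\theta$ for all $b\in\gA$.
\end{itemize}
In both cases the data can be chosen so that $D_0$ is a twisted fluctuation of the operator in parentheses, that is of a conformal rescaling of $D$.
\end{thm}
\begin{proof}
The conditions are sufficient by Lemmas~\ref{lem:pert} and \ref{lem:conf}, since $k$ commutes with $\A$. For necessity, take $k$ and $\sigma$ from Lemma~\ref{lem:polar}.

In case (i), put $D'=k^{-1}Dk^{-1}$. It defines a $\sigma$-twisted spectral triple by Lemma~\ref{lem:conf}. By Proposition~\ref{prop:average}, $D_0:=\IE(D')=D'+\omega$ is standard, with $\omega$ a self-adjoint twisted $1$-form. Take $\theta=-\omega$.

In case (ii), put $D'=K^{-1}DK^{-1}$ with $K=k\wh k$. It defines a real $\sigma$-twisted spectral triple. Let $\omega=\IE(D')-D'$ and $D_0:=D'+\omega+\epsilon'\wh\omega$, which is real by Lemma~\ref{lem:pert}. By \eqref{eq:forms} one has $\IE(\wh\omega)=\wh\omega$, so
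\begin{equation}
D_0=\IE\big(D'+\epsilon'\wh\omega\big).
\end{equation}
Proposition~\ref{prop:average}, applied to the bounded self-adjoint perturbation $D'+\epsilon'\wh\omega$ of $D'$, shows that $D_0$ is standard. Again take $\theta=-\omega$.
\end{proof}

For commutative $\B$, only the construction of Landi and Martinetti remains.

\begin{cor}\label{cor:comm}
A minimal twist by $\C^r$ fixing $\A$ becomes, after a twisted fluctuation, a direct sum of twists by grading and of ordinary spectral triples.

For a real twist by $\C^2$ with $\rho$ the flip, the operator $T$ representing $(1,-1)$ is a grading for a real twisted fluctuation $D_0$ of $D$. Moreover $\HH$ is the sum of two subspaces, invariant under $\gA$, $D_0$ and $J$, on which $JT=TJ$ and $JT=-TJ$ respectively.
\end{cor}
\begin{proof}
Here $k=1$ and all blocks have $n=1$, so $\sigma=\id$ on those of type (S). For the flip all blocks are of type (G), and $D_0$ anticommutes with $T$, hence also with $\wh T$. So $T\wh T$ is a symmetry commuting with $\gA$, $D_0$ and $J$. The two subspaces are its eigenspaces.
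\end{proof}

\subsection{Infinite dimensional twisting algebras}

When $\rho$ preserves $\B$, the compactness of the resolvent can replace the finite dimensionality of $\B$. If $Z=\C$, every twist fixing $\A$ preserves $\B$, the latter being the commutant of $\A$ in $\gA$.

\begin{prop}\label{prop:infinite}
Let $\B$ be any unital $C^*$-algebra, and $(\A\otimes\B,\HH,D;\rho)$ a minimal twist fixing $\A$, with $\rho(\B)=\B$. Then $\HH$ is an at most countable sum of invariant subspaces $\HH_j$, on which $\B$ acts through finite dimensional quotients $\B_j$. Formula \eqref{eq:normal} holds with $k$ in the $C^*$-product $\cN=\prod_j\B_j$, with $\sigma$ an involutive $*$-automorphism of $\cN$, and with $D_0=\bigoplus_jD_j$. Each $(\A\otimes\B_j,\HH_j,D_j;\sigma)$ is a twist by grading or is of the form \eqref{eq:constsign}, except that its representation need not be faithful.
\end{prop}
\begin{proof}
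Automorphisms of semisimple Banach algebras are continuous \cite{Jo}, so $\rho^{\pm1}$ are bounded on $\B$. It follows that $b\mapsto[D,b]_\rho$ has a closed graph, whence
\begin{equation}\label{eq:bound}
\|[D,b]_\rho\|\leq C\,\|b\|
\end{equation}
for some constant $C$. For $\psi$ in the domain of $D$, the set $\{b\psi:\|b\|\leq1\}$ is then bounded in the graph norm, so it is relatively compact in $\HH$. By density the latter holds for every $\psi\in\HH$. The closure of the unitary group of $\B$ in the $*$-strong topology is thus a compact group. By the Peter--Weyl theorem, $\HH$ is a direct sum of finite dimensional irreducible representations of $\B$.

Let $I$ be the kernel of one of them. Both $I$ and $\rho^{-1}(I)$ are maximal ideals, hence closed and self-adjoint, so regularity gives $\rho(I)=\rho^{-1}(I)$. Index by $j$ the distinct sets $\{I,\rho(I)\}$. Let $\B_j=\B/(I\cap\rho(I))$, and let $\HH_j$ be the subspace annihilated by $I\cap\rho(I)$. Then $\rho$ descends to $\B_j$, which is either $\IM_n(\C)$ or the sum of two copies of it exchanged by $\rho$. The norms of $\rho^{\pm1}$ do not increase in a quotient, so $\rho$ acts on $\cN$.

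The algebra $\B$ maps onto every finite product of the $\B_j$. So each $b\in\cN$ is the componentwise limit of a sequence $b_i\in\B$ with $\|b_i\|\leq\|b\|$. Then $b_i\to b$ and $\rho(b_i)\to\rho(b)$ strongly. As the graph of $D$ is weakly closed, $b$ preserves the domain of $D$ and satisfies \eqref{eq:bound}.

Apply Lemma~\ref{lem:polar}, with $\A=\C$, to each $\B_j$. Since $\|\Ad k_j^2\|\leq\|\rho\|$, the ratio of two eigenvalues of $k_j^2$ in a simple summand is at most $\|\rho\|$. The determinant being one, $\|k_j^{\pm2}\|\leq\|\rho\|$. So $k=(k_j)$ is invertible in $\cN$. The computation of Lemma~\ref{lem:conf} shows that $D'=k^{-1}Dk^{-1}$ satisfies \eqref{eq:bound} for $\sigma$, and has bounded commutators with $\A$.

Define $\theta=-\int\sigma(u)[D',u^*]_\sigma\,du$, the weak integral of a bounded, weakly continuous function on the compact product of the unitary groups of the $\B_j$. As in case (G) above, $D_0=D'-\theta$ is self-adjoint and $D_0b=\sigma(b)D_0$ for $b\in\cN$. In particular $D_0=\bigoplus_jD_j$. If $\B_j$ has two summands, one gets a twist by grading as before. Otherwise $\sigma=\Ad\eta$ on $\B_j=\IM_n(\C)$, for a symmetry $\eta$. Then $\eta D_j$ is self-adjoint and commutes with $\B_j$, which gives \eqref{eq:constsign}.
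\end{proof}

\section{Unicity of the twist in any dimension}\label{sec:unicity}

On a manifold no assumption on $\B$ or on $\rho$ is needed, because the principal symbol determines the twist. We prove this in Sect.~\ref{sub:dirac}, and deduce in Sect.~\ref{sub:ac} which algebras can twist an almost commutative geometry.

\subsection{Operators of Dirac type}\label{sub:dirac}

Let $\M$ be a closed connected Riemannian manifold of positive dimension, and $E$ a Hermitian bundle over it. Let $D$ be a self-adjoint first-order differential operator on $L^2(\M,E)$, with
\begin{equation}
[D,f]=-\ii\,c(df),\qquad c(\xi)^2=|\xi|^2 .
\end{equation}
Denote by $W\subset\End E$ the bundle of endomorphisms commuting with all the products $c(\xi)c(\xi')$. For $a\in W_x$ and a unit covector $\xi$ at $x$, put
\begin{equation}
\kappa(a):=c(\xi)\,a\,c(\xi).
\end{equation}
This does not depend on $\xi$, since $a$ commutes with $c(\xi')c(\xi)$. It defines an involutive $*$-automorphism of the algebra $\Lip(\M,W)$ of Lipschitz sections of $W$.

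\begin{thm}\label{thm:dirac}
$(\Lip(\M,W),L^2(\M,E),D;\kappa)$ is a twisted spectral triple. For any twisted spectral triple $(\gA,L^2(\M,E),D;\rho)$ whose algebra commutes with $\cinf$, one has
\begin{equation}
\gA\subset\Lip(\M,W),\qquad\rho=\kappa|_{\gA}.
\end{equation}
\end{thm}
\begin{proof}
The elements of $\gA$ commute with $\cinf$, so they are bounded measurable sections of $\End E$. We extract the symbol in the usual way. For real $\varphi\in\cinf$ and $t\in\R$ one has $e^{-\ii t\varphi}De^{\ii t\varphi}=D+t\,c(d\varphi)$, so
\begin{equation}
e^{-\ii t\varphi}[D,a]_\rho\,e^{\ii t\varphi}=[D,a]_\rho+t\,\big(c(d\varphi)a-\rho(a)c(d\varphi)\big).
\end{equation}
The norm of the left side does not depend on $t$, so the coefficient of $t$ vanishes. Finitely many $d\varphi$ span all cotangent spaces. Hence, at almost every point, $c(\xi)a=\rho(a)c(\xi)$ for all $\xi$. Multiplying on both sides by $c(\xi)$ gives $a\,c(\xi)=c(\xi)\rho(a)$. So $a$ takes values in $W$, and $\rho(a)=\kappa(a)$.

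Representations of a Clifford algebra are rigid. So we may choose locally an orthonormal frame $X_\mu$ of $T\M$, and a unitary frame of $E$, in which $D=-\ii\sum_\mu c^\mu X_\mu$ up to a term of order zero, with constant matrices $c^\mu$. For a bounded section $a$ of $W$ one has, in the sense of distributions,
\begin{equation}\label{eq:local}
[D,a]_\kappa=-\ii\sum\nolimits_\mu c^\mu(X_\mu a)+\text{a locally bounded section}.
\end{equation}
Lipschitz sections preserve the first Sobolev space, which is the domain of $D$, so \eqref{eq:local} proves the first claim.

For $a\in\gA$, applying \eqref{eq:local} to $a$ and $a^*$ shows that $F=\sum_\mu c^\mu(X_\mu a)$ and $G=\sum_\mu(X_\mu a)c^\mu$ are locally bounded. The distributions $X_\mu a$ commute with the products $c^\mu c^\nu$. Therefore
\begin{equation}
2X_\nu a=c^\nu F+G\,c^\nu
\end{equation}
is locally bounded for each $\nu$, and $a$ is Lipschitz.
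\end{proof}

The following contains \cite[Prop.~4.2]{LM}, which is the case of even dimension and finite dimensional $\B$.

\begin{cor}\label{cor:spin}
Consider a minimal twist of the canonical triple $(\cinf,L^2(\M,S),\ds)$ of a spin manifold, by any unital involutive algebra $\B$.
\begin{itemize}
\item[(i)] If $\dim\M$ is odd, then $\rho=\id$.
\item[(ii)] If $\dim\M$ is even, the twist is a restriction of the twist by grading of $(\Lip(\M),L^2(\M,S),\ds)$.
\item[(iii)] If $\B$ is a $C^*$-algebra, then either $\B=\C$, or $\dim\M$ is even, $\B=\C^2$ and the twist is by grading.
\end{itemize}
\end{cor}
\begin{proof}
In odd dimension the even Clifford algebra acts irreducibly on spinors, so $W=\C$. In even dimension it has two inequivalent irreducible summands, so $W=\C\oplus\C\gamma$, with $\gamma$ the chirality and $\kappa(\gamma)=-\gamma$. This gives (i) and (ii).

On a $C^*$-algebra of Lipschitz sections, the Lipschitz norm is dominated by the uniform norm, by the closed graph theorem. Its unit ball is then compact by the Arzel\`a--Ascoli theorem. So $\B$ is finite dimensional, hence spanned by projections. A continuous projection with values in $\C$ or $\C^2$ is constant, which gives (iii).
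\end{proof}

\subsection{Almost commutative geometries}\label{sub:ac}

Let $\M$ be spin and even dimensional, and consider
\begin{equation}\label{eq:ac}
\A=\cinf\otimes\A_F,\qquad\HH=L^2(\M,S)\otimes\HH_F,\qquad D=\ds\otimes1+\gamma\otimes D_F .
\end{equation}
Here $W=(\C\oplus\C\gamma)\otimes\End\HH_F$. By Theorem~\ref{thm:dirac}, in any minimal twist each $a\in\gA$ has the form
\begin{equation}\label{eq:pair}
a=\tfrac12(1+\gamma)\otimes a^++\tfrac12(1-\gamma)\otimes a^-,\qquad a^\pm\in\Lip(\M,\End\HH_F),
\end{equation}
and $\rho$ exchanges $a^+$ with $a^-$. In particular $\rho$ fixes $\A$.

\begin{prop}\label{prop:ac}
Let $\A_F=\bigoplus_j\IM_{n_j}(\C)$ act on $\HH_F$ with multiplicities $d_j\geq1$. A unital $C^*$-algebra $\B$ gives a minimal twist of \eqref{eq:ac} if and only if, for every $j$, it is isomorphic to a flip-invariant unital $*$-subalgebra of $\IM_{d_j}(\C)\oplus\IM_{d_j}(\C)$.
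\end{prop}
\begin{proof}
Assume a minimal twist is given. As in Corollary~\ref{cor:spin}, $\B$ is finite dimensional. It commutes with $\A_F$, so evaluating $(b^+,b^-)$ at $x$ gives unital $*$-homomorphisms
\begin{equation}
\phi_{j,x}:\B\to\IM_{d_j}(\C)\oplus\IM_{d_j}(\C).
\end{equation}
The kernel of $\phi_{j,x}$ is generated by a central projection, so by continuity it does not depend on $x$. It is then zero, because $\IM_{n_j}(\C)\otimes\B$ acts faithfully. The range of $\phi_{j,x}$ is the set of values at $(j,x)$ of the $\rho$-invariant algebra $Z\otimes\B$, so it is flip-invariant.

Conversely, embeddings $\phi_j$ with flip-invariant ranges, taken constant on $\M$, define through \eqref{eq:pair} a faithful representation of $\A\otimes\B$. Its image is a $\kappa$-invariant subalgebra of $\Lip(\M,W)$.
\end{proof}

\begin{rem}
With $d=\min_jd_j$ one gets $\dim\B\leq2d^2$. When all $d_j$ are equal, the bound is attained by $\B=\IM_d(\C)\otimes\C^2$. When they all equal $2$, the embedding $b\mapsto(b,\eta b\eta)$ with $\eta=\operatorname{diag}(1,-1)$ gives a non-trivial twist by $\IM_2(\C)$. So the list $\B=\C^l\otimes\C^2$ of \cite[Prop.~4.4]{LM} is incomplete. The proof given there retains only the diagonal part of the commutant of $\A_F$.
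\end{rem}

\section{Applications to the Standard Model}\label{sec:app}

By Corollary~\ref{cor:comm}, a real twist with the flip can be fluctuated into a twist by grading. The way back need not be a fluctuation, since the averaged operator may have fewer $1$-forms. Such a twist may therefore generate fields that the twist by grading does not. We show that this happens for the Standard Model.

\subsection{The real twisting operators}

The triple of \cite{CCM} is \eqref{eq:ac} with $\dim\M=4$, real valued functions, and $\A_F=\C\oplus\mathbb H\oplus\IM_3(\C)$. Tensor products of algebras are now over $\R$. The real structure is $J=\mathcal J\otimes J_F$, where $\mathcal J$ commutes with $\gamma$, and $\epsilon'=1$. On $\HH_F$ a hat denotes conjugation by $J_F$.

The space $\HH_F$ is the sum of six multiplets of particles $\ell_L,q_L,\nu_R,e_R,u_R,d_R$, and of their images $\bar\ell_L,\dots,\bar d_R$ under $J_F$. Each carries a factor $\C^N$, with $N$ the number of generations. An element $a=(\lambda,q,m)$ of $\A_F$ acts as follows:
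\[
\begin{array}{c|cccccc|cccccc}
&\ell_L&q_L&\nu_R&e_R&u_R&d_R&\bar\ell_L&\bar q_L&\bar\nu_R&\bar e_R&\bar u_R&\bar d_R\\ \hline
a&q&q&\lambda&\bar\lambda&\lambda&\bar\lambda&\lambda&m&\lambda&\lambda&m&m\\
\wh a&\bar\lambda&\bar m&\bar\lambda&\bar\lambda&\bar m&\bar m&\bar q&\bar q&\bar\lambda&\lambda&\bar\lambda&\lambda
\end{array}
\]
The twelve columns are irreducible for the joint action of $\A_F$ and $\wh{\A_F}$. They are pairwise inequivalent, except for $\nu_R\simeq\bar\nu_R$. The grading $\Gamma_F$ is $+1$ on left particles and $-1$ on right ones, with opposite signs on their antiparticles. One has
\begin{equation}
D_F=Y+\wh Y+D_M .
\end{equation}
The self-adjoint operator $Y$ vanishes on antiparticles, anticommutes with $\Gamma_F$ and commutes with $\wh{\A_F}$. It maps $\nu_R,e_R$ to the two components of $\ell_L$, and $u_R,d_R$ to those of $q_L$, through the $N\times N$ Yukawa matrices $Y_\nu,Y_e,Y_u,Y_d$. The only non-zero blocks of $D_M$ are the symmetric Majorana matrix $R:\nu_R\to\bar\nu_R$ and its adjoint. Here $\nu_R$ and $\bar\nu_R$ are identified with $\C^N$ so that $J_F$ is complex conjugation. We denote by $e$ and $g$ the units of $\C$ and $\mathbb H$ in $\A_F$.

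\begin{lemma}\label{lem:nu}
Assume $Y_\nu$ is invertible. In a real minimal twist of the Standard Model, by any $\B$, every element of $\gA$ commutes with the projections on $\nu_R$ and on $\bar\nu_R$.
\end{lemma}
\begin{proof}
This is clear for $\A$, so let $b\in\B$. It commutes with $\A_F$ and $\wh{\A_F}$, so it preserves the spinors with values in $V=\nu_R\oplus\bar\nu_R$. On these, $\wh g=0$ and $\wh gD=\gamma\otimes\wh Y$. For a smooth $\psi$ with values in $\nu_R$, conditions \eqref{eq:orders} and $\rho(g)=g$ give
\begin{equation}
0=[D,b]_\rho\,\wh g\,\psi=\wh gDb\,\psi-\rho(b)\,\wh gD\psi=(\gamma\otimes\wh Y)\,b\psi .
\end{equation}
The kernel of $\wh Y$ in $V$ is $\nu_R$, so $b\psi$ has values in $\nu_R$. The same holds for $b^*$, hence the result.
\end{proof}

Let $T_F$ be a symmetry of $\HH_F$ commuting with $\A_F$, and $T=\gamma\otimes T_F$. Letting $(1,-1)$ act as $T$ gives a minimal twist by $\R^2$, with $\rho(T)=-T$. The representation is faithful because $1$ and $\gamma$ are linearly independent, and
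\begin{equation}
[D,T]_\rho=1\otimes\Theta,\qquad\Theta:=\{D_F,T_F\}.
\end{equation}
As shown in \cite[\S\S5--6]{FM1}, this twist is real if and only if
\begin{equation}\label{eq:FM}
[T_F,\wh{\A_F}]=0,\qquad[T_F,\wh T_F]=0,\qquad[\Theta,\wh{\A_F}]=0,\qquad\{\Theta,\wh T_F\}=0 .
\end{equation}
Indeed, \eqref{eq:orders} need only be checked for $a,b\in\A\cup\{T\}$. The one case that is not immediate is $\{[D,a],\wh T\}=[1\otimes\wh\Theta,a]=0$ for $a\in\A$, and it is the conjugate by $J$ of the third equation.

\begin{prop}\label{prop:list}
The twist defined by $T_F$ is real as soon as the following hold:
\begin{itemize}
\item[(a)] $T_F$ preserves each of the twelve multiplets, and acts there on the factor $\C^N$ only;
\item[(b)] $T_F=\pm\Gamma_F$ on antileptons and $T_F=\pm\Gamma_F$ on antiquarks, with independent signs;
\item[(c)] if $s=\pm1$ is the value of $T_F$ on $\bar\nu_R$, the projection $P$ on the $s$-eigenspace of $T_F$ in $\nu_R$ satisfies
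\begin{equation}\label{eq:isotropic}
P^{\top}R\,P=0 .
\end{equation}
\end{itemize}
These conditions are also necessary if the four Yukawa matrices are invertible, and each of the pairs $(Y_\nu Y_\nu^*,Y_eY_e^*)$ and $(Y_uY_u^*,Y_dY_d^*)$ generates $\IM_N(\C)$.
\end{prop}
\begin{proof}
Assume (a) and (b). The first equation \eqref{eq:FM} is clear. So is the second, because on each multiplet one of $T_F,\wh T_F$ is a scalar. By (b), $\{\wh Y,T_F\}=0$. So $\Theta=\{Y+D_M,T_F\}$ commutes with $\wh{\A_F}$. Next,
\begin{equation}
\{\{Y,T_F\},\wh T_F\}=\{\{Y,\wh T_F\},T_F\}=0 ,
\end{equation}
so only $D_M$ contributes to $\{\Theta,\wh T_F\}$. Let $t$ be the restriction of $T_F$ to $\nu_R$, so that $s+t=2sP$. The only possibly non-zero blocks of $\{\{D_M,T_F\},\wh T_F\}$ are
\begin{equation}
(s+\bar t\,)\,R\,(s+t)=4P^\top RP
\end{equation}
and its adjoint. Thus, given (a) and (b), the twist is real if and only if (c) holds.

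Conversely, assume the twist is real and the Yukawa matrices are as stated. Then (a) follows from Schur's lemma and Lemma~\ref{lem:nu}. The operator $\{\wh Y,T_F\}=\Theta-\{Y+D_M,T_F\}$ commutes with $\wh g$. It also exchanges the range and the kernel of $\wh g$, so it vanishes. Hence $\wh T_F$ anticommutes with $Y$. If $t_\ell,t_\nu,t_e\in\IM_N(\C)$ give the action of $\wh T_F$ on $\ell_L,\nu_R,e_R$, then
\begin{equation}
t_\ell Y_\nu=-Y_\nu t_\nu,\qquad t_\ell Y_e=-Y_et_e .
\end{equation}
So the symmetry $t_\ell$ commutes with $Y_\nu Y_\nu^*$ and $Y_eY_e^*$. It follows that $t_\ell=\pm1$ and $t_\nu=t_e=-t_\ell$. Quarks are treated in the same way. This proves (b), and then (c).
\end{proof}

\subsection{The extra scalar field}

We call \emph{Majorana block} of an operator on $\HH$ its component from $L^2(\M,S)\otimes\nu_R$ to $L^2(\M,S)\otimes\bar\nu_R$. That of $D$ is $\gamma\otimes R$. The question of \cite{FM2,M} is whether a twisted fluctuation can turn it into a field, without breaking \eqref{eq:orders}. Condition \eqref{eq:isotropic} suggests the answer: the symmetric bilinear form $R$ has an isotropic vector outside its kernel exactly when its rank is at least two.

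\begin{thm}\label{thm:scalar}
\begin{itemize}
\item[(i)] Let $R$ have rank at least two, the Yukawa matrices being arbitrary. There is a rank one projection $P$ of $\nu_R$ with $P^\top RP=0$ and $RP\neq0$. The operator $T_F=\Gamma_F+2P$ defines a real minimal twist of the Standard Model by $\R^2$, graded by $\gamma\otimes\Gamma_F$. For every real $f\in\cinf$, this twist has a twisted fluctuation whose only effect on $D$ is the substitution
\begin{equation}\label{eq:field}
R\ \longmapsto\ R+f\,\big(RP+P^\top R\big),\qquad\text{where }RP+P^\top R\neq0 .
\end{equation}
\item[(ii)] Let $R$ have rank at most one, and let $Y_\nu$ be invertible. Then no twisted fluctuation of a real minimal twist, by any algebra $\B$, changes the Majorana block of $D$.
\end{itemize}
\end{thm}
\begin{proof}
(i) By the Takagi factorization, there is an orthonormal basis of $\nu_R$ in which, using the conjugate basis of $\bar\nu_R$, one has $R=\operatorname{diag}(r_1,\dots,r_N)$ with $r_1,r_2>0$. The vector $v=(\sqrt{r_2},\ii\sqrt{r_1},0,\dots,0)$ satisfies $v^\top Rv=0$ and $Rv\neq0$. Let $P$ be the projection on $\C v$, extended by zero to $\HH_F$. As $\Gamma_F=-1$ on $\nu_R$, the operator $T_F=\Gamma_F+2P$ is a symmetry commuting with $\Gamma_F$. It satisfies (a)--(c) of Proposition~\ref{prop:list} with $s=1$, so the twist is real.

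One has $\Theta=2\{Y,P\}+2\{D_M,P\}$. The range of $YP$ lies in $\ell_L$, where $e$ vanishes, whereas $e=1$ on $\nu_R\oplus\bar\nu_R$. Hence $e\Theta e=2\{D_M,P\}$. The range of this operator lies in $\C v\oplus\bar\nu_R$, where $T_F=1$. Therefore
\begin{equation}
\omega:=\tfrac12\,f\,e\,T\,[D,T]_\rho\,e=f\,\gamma\otimes\{D_M,P\}
\end{equation}
is a self-adjoint twisted $1$-form, and
\begin{equation}
\omega+\wh\omega=f\,\gamma\otimes\{D_M,P+\wh P\}.
\end{equation}
The only non-zero blocks of the last anticommutator are $RP+P^\top R$ and its adjoint. This gives \eqref{eq:field}, since $(RP+P^\top R)P=RP\neq0$.

(ii) We show that the Majorana block of $[D,a]_\rho$ vanishes for all $a\in\gA$. By additivity we may take $a$ self-adjoint or skew-adjoint. By Lemma~\ref{lem:nu}, only $\gamma\otimes D_M$ contributes to this block. Fix a point of $\M$ and consider spinors of positive chirality, the other case being symmetric. In the notation \eqref{eq:pair}, let $\alpha$ be the restriction of $a^+$ to $\nu_R$, and $\beta$ that of $a^-$ to $\bar\nu_R$. The block in question is
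\begin{equation}
\xi=R\alpha-\beta R .
\end{equation}
On these spinors $\wh{\rho(a)}$ acts on $\nu_R$ as $\bar\beta$, and $\wh a$ acts on $\bar\nu_R$ as $\bar\alpha$. So \eqref{eq:orders} with $b=\rho(a)$ gives
\begin{equation}
[\alpha,\bar\beta]=0,\qquad\xi\bar\beta=\bar\alpha\,\xi .
\end{equation}
The matrices $\alpha$ and $\bar\beta$ are normal and commute. Choose an orthonormal basis of $\nu_R$ diagonalizing both, and the conjugate basis of $\bar\nu_R$. Then $R$ is still symmetric, $\xi_{ij}=(\alpha_j-\beta_i)R_{ij}$, and
\begin{equation}\label{eq:entries}
(\alpha_j-\beta_i)\,(\bar\beta_j-\bar\alpha_i)\,R_{ij}=0\qquad\forall i,j .
\end{equation}
Suppose $R_{ij}\neq0$. The rank condition gives $R_{ii}R_{jj}=R_{ij}^2\neq0$. The diagonal cases of \eqref{eq:entries} then force $\alpha_i=\beta_i$ and $\alpha_j=\beta_j$. Now \eqref{eq:entries} reads $|\alpha_j-\beta_i|^2R_{ij}=0$. Hence $\xi=0$.

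Since $[D,a]_\rho^*=-[D,\rho(a^*)]_\rho$, the block from $\bar\nu_R$ to $\nu_R$ vanishes too. By Lemma~\ref{lem:nu}, both blocks vanish for every twisted $1$-form $\omega$, and thus for $\wh\omega$.
\end{proof}

\begin{rem}
The new term commutes with $\A$ and $\wh\A$, so $f$ is a real singlet for the gauge group of the Standard Model, like the field of \cite{CC}. Part (ii) shows that the violation of the first-order condition in the one-generation model of \cite{FMP} could not have been avoided by another minimal twist. Part (i) does not conflict with \cite[Prop.~4.7]{LM}, which forces $T$ to be a grading under the assumption $\wh T=\pm T$. That assumption fails here.
\end{rem}

For two generations with $R=\left(\begin{smallmatrix}0&r\\r&0\end{smallmatrix}\right)$ and $P=\operatorname{diag}(1,0)$, the substitution \eqref{eq:field} is $R\mapsto(1+f)R$, which is the one used in \cite{CC}. In general $RP+P^\top R$ has rank two, so the field couples to only part of the Majorana matrix. We have not computed the spectral action of these models, and make no claim about their effect on the Higgs mass.

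\end{document}
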